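\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Phases, modes of excitation and fidelity susceptibility of spin-2 condensates under a quadratic Zeeman term of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of $N$ spin-2 bosons with zero magnetization is studied for every spin-dependent interaction. The quadratic Zeeman term may have either sign and may be as strong as the interaction. The global minimization of the mean-field energy is solved exactly. There are four phases, and all their boundaries are given explicitly, including the first-order lines and the points where the order of the transition changes. The many-body problem is then controlled for large $N$, and the leading term of the fidelity susceptibility is derived in each phase. It is of order $1/N$ in the cyclic and broken-axisymmetry phases and of order $1/N^2$ in the nematic phases. The order of sensitivities known at zero field is thereby reversed.
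\end{abstract}

\maketitle

\section{Introduction}

The spin structure of a Bose-Einstein condensate can be steered by the quadratic Zeeman energy, whose magnitude and sign are both adjustable \cite{KU}. Since collisions conserve the magnetization $M$, the basic question is how the lowest state of a given $M$ changes when this energy is varied.

For spin 2 and zero field there are ferromagnetic, polar and cyclic phases \cite{CYH}, and the single-mode many-body problem is exactly solvable \cite{UK,VIH}. On this basis He and Bao \cite{HB} showed that, for $M=0$, the quadratic Zeeman term couples each ground state to just one excited state. This explained the fidelity susceptibility at zero field, where the polar phase is by far the most sensitive. Finite fields were treated numerically, mostly for $N=30$, and no abrupt change was seen for $M=0$.

At finite field even the mean-field problem is difficult. The nematic states and the deformed cyclic state are known, together with their Bogoliubov modes \cite{SU,UKU}. For a positive Zeeman coefficient, however, the phase diagram of Ref.~\cite{UKU}, which contains a broken-axisymmetry phase, rests on a numerical calculation. Symmetry classifications supply candidate states but do not prove that they are global minima \cite{KN}. Beyond the mean field, a rotor description has been developed \cite{PB}, and zero-field ground states have been characterized rigorously \cite{YK}.

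This paper extends the result of Ref.~\cite{HB} from zero field to fields of arbitrary strength. An algebraic identity reduces the mean-field problem at $M=0$ to one variable and yields the complete phase diagram. The modes excited by the Zeeman term and the large-$N$ susceptibility are then derived in every phase. The same identity also solves the problem with unconstrained magnetization that was treated numerically in Ref.~\cite{UKU}.

\section{Hamiltonian}

All atoms are assumed to share one spatial mode. In the notation of Ref.~\cite{HB},
\begin{equation}
H'=\sum_{i<j}(\cos\theta\,\mathcal P_0^{ij}+\sin\theta\,\mathcal P_2^{ij})+q'\hat Q,
\qquad \hat Q=\sum_{\mu=-2}^{2}\mu^2N_\mu ,
\end{equation}
where $\mathcal P_S^{ij}$ projects a pair onto spin $S$ and $N_\mu=\hat c_\mu^\dagger\hat c_\mu$. Put $\hat\Theta=\sum_\mu(-1)^\mu\hat c_\mu\hat c_{-\mu}$. One has $\sum_{i<j}\mathcal P_0^{ij}=\hat\Theta^\dagger\hat\Theta/10$ and $\mathbf f_i\cdot\mathbf f_j=4-10\mathcal P_0^{ij}-7\mathcal P_2^{ij}$. Hence, up to a constant,
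\begin{equation}
H'=a\hat{\mathbf F}^2+b\,\hat\Theta^\dagger\hat\Theta+q'\hat Q,\qquad
a=-\frac{\sin\theta}{14},\qquad b=\frac{7\cos\theta-10\sin\theta}{70}.
\end{equation}
The combination $d=b-4a$ is positive for $-34.99^\circ<\theta<145.01^\circ$. At zero field and large $N$, the ferromagnetic region is $a<0<d$, the polar region is $b,d<0$, and the cyclic region is $a,b>0$.

The interaction and the Zeeman term compete when $q=q'/N$ is of order one. Let $E_k$ and $\Psi_k$ be the eigenvalues and eigenstates of $H=H'/N$ with $M=0$. For a nondegenerate ground state $\Psi_0$, the fidelity susceptibility of Ref.~\cite{HB} is
\begin{equation}
\chi=\lim_{\delta\to0}\frac{2}{\delta^2}\big(1-|\langle\Psi_0(q'+\delta)|\Psi_0(q')\rangle|\big)
=\frac1{N^2}\sum_{k>0}\frac{|\langle\Psi_k|\hat Q|\Psi_0\rangle|^2}{(E_k-E_0)^2}.
\label{chi}
\end{equation}
The classical counterpart of $H/N$ is the following function of a unit spinor $\psi$:
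\begin{equation}
e(\psi)=a|\mathbf F|^2+b|\Theta|^2+qQ .
\end{equation}
Here $\mathbf F=\psi^\dagger\mathbf f\psi$, $\Theta=\sum(-1)^\mu\psi_\mu\psi_{-\mu}$ and $Q=\sum\mu^2|\psi_\mu|^2$. Its minimum under $F_z=0$ is denoted by $e_0$. Throughout, $q\ne0$.

\section{Phases and populations of spin components at an arbitrary field}
\label{phases}

Let $\eta_0=\pi/6$ for $q>0$ and $\eta_0=\pi/3$ for $q<0$, and put $\sigma=\sin\eta_0$. Define the critical field
\begin{equation}
q_c=\max(b,0)\quad(d\le0),\qquad
q_c=\max_\eta\frac{d+4a\sin^2(\eta_0-\eta)}{(\sigma+|\sin\eta|)^2}\quad(d>0).
\label{qc}
\end{equation}
The first result is that \emph{the global minimizers of $e$ with $F_z=0$ are those of Table~\ref{tab}. They are unique up to an overall phase and a rotation about $Z$, provided $a\neq0$ in the BA phase.}

\begin{table}[h]
\caption{The four phases at zero magnetization. Here $t=1-s$.}
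\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
phase & region & $(\psi_2,\psi_1,\psi_0,\psi_{-1},\psi_{-2})$\\ \hline
uniaxial nematic (UN) & $q>q_c$ & $(0,0,1,0,0)$\\
biaxial nematic (BN) & $q<-q_c$ & $(1,0,0,0,1)/\sqrt2$\\
cyclic (CY) & $d<0$, $|q|<q_c$ & $(i\sqrt s,0,\sqrt{2t},0,i\sqrt s)/\sqrt2$, \ $t-s=q/b$\\
broken axisymmetry (BA) & $d>0$, $|q|<q_c$ & $(z_2,z_1,\sqrt2z_0,z_1,z_2)/\sqrt2$
\end{tabular}
\end{ruledtabular}
\end{table}

In the BA phase,
\begin{equation}
(z_0,z_1,z_2)=(\sqrt t\cos\alpha,\sqrt s,\sqrt t\sin\alpha),\qquad
e^{2i\alpha}=\frac{q-4as\,e^{i\pi/3}}{R},\qquad R=\sqrt{q^2-4aqs+16a^2s^2},
\label{BA}
\end{equation}
and $s$, the total population of $\mu=\pm1$, is the only local minimum in $(0,1)$ of
\begin{equation}
\epsilon(s)=b(1-2s)^2+qs+2(1-s)(q+4as-R).
\label{eps}
\end{equation}

The transition from CY to a nematic phase is continuous. \emph{The transition from BA is continuous if and only if}
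\begin{equation}
d\ge-4a\sigma^2(1+\cos\eta_0).
\label{cont}
\end{equation}
In that case $q_c=4a+d/\sigma^2$, which is $4(b-3a)$ for $q>0$ and $4(b-a)/3$ for $q<0$. Otherwise the transition is of first order. Its line and the jump of $s$ are then given in terms of a parameter $0<\eta<\eta_0$ by
\begin{equation}
q_c=\frac{2|a|\sin2(\eta_0-\eta)}{\cos\eta\,(\sigma+\sin\eta)},\qquad
d=q_c(\sigma+\sin\eta)^2+4|a|\sin^2(\eta_0-\eta),\qquad
\Delta s=\frac{\sin\eta}{\sigma+\sin\eta}.
\label{first}
\end{equation}
The first-order range is $\theta_*<\theta<145.01^\circ$. For $q>0$ one has $\cot\theta_*=(5\sqrt3-10)/14$, so $\theta_*=95.47^\circ$. For $q<0$ one has $\cot\theta_*=25/14$, so $\theta_*=29.25^\circ$. The rest of this section proves these statements.

\emph{Reduction to symmetric spinors.} The spinors $(u_2,u_1,\sqrt2u_0,-u_1^*,u_2^*)/\sqrt2$ with real $u_0$ form a five-dimensional Euclidean space, on which $Q(u)=|u_1|^2+4|u_2|^2$. As is familiar from $d$-wave pairing \cite{Mermin}, the overall phase can be chosen so that
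\[
\psi=\sqrt t\,u+i\sqrt s\,w,\qquad t+s=1,
\]
with $u,w$ orthonormal in this space. If $ts=0$, then $e=b+qQ$, and the best such state is UN or BN. Let $ts>0$ and define
\[
A=u_0w_1-w_0u_1,\quad B=u_0w_2-w_0u_2,\quad C=u_1^*w_2-w_1^*u_2,\quad D_\mu=\mathrm{Im}(u_\mu^*w_\mu).
\]
Direct evaluation gives $|\Theta|=|t-s|$, $Q=tQ(u)+sQ(w)$, and
\begin{equation}
|F_x+iF_y|=2\sqrt{ts}\,|\sqrt3A+C|,\qquad F_z=-2\sqrt{ts}\,(D_1+2D_2).
\label{F}
\end{equation}

Restrict the quadratic form $Q$ to the plane $\Pi$ spanned by $u$ and $w$. By the Cauchy-Binet formula, its characteristic polynomial is a weighted sum of the squared $2\times2$ minors of $(u,w)$. The squares of the four minors joining $\mu=1$ to $\mu=2$ add up to $|C|^2-2D_1D_2$. The monic polynomial is therefore
\begin{equation}
p(x)=x(x-1)|A|^2+x(x-4)|B|^2+(x-1)(x-4)|C|^2+[(x-1)D_1-(x-4)D_2]^2 .
\label{p}
\end{equation}
The key point is that, for $F_z=0$, the last term equals
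\[
\kappa(x-2)^2=\kappa x(x-4)+4\kappa,\qquad \kappa=9D_2^2 .
\]

Let $\mathcal S$ be the three-dimensional subspace with $u_1$ imaginary and $u_2$ real. Its complex span consists of the symmetric spinors, $\psi_\mu=\psi_{-\mu}$. A plane in $\mathcal S$ has $D_1=D_2=0$, and $iA,B,iC$ are, up to signs, the components of its unit normal. We can thus choose $\Pi'\subset\mathcal S$ with
\[
|A'|=|A|,\qquad |C'|=|C|,\qquad |B'|^2=|B|^2+\kappa ,
\]
and with the relative sign of $A',C'$ such that $a|\sqrt3A'+C'|^2\le a|\sqrt3A+C|^2$. Its polynomial is $p-4\kappa$. The eigenvalues of $Q$ on $\Pi'$ therefore have the same sum as on $\Pi$, and they are at least as far apart. Build $\psi'$ from the two eigenvectors in $\Pi'$, assigning the weights $t,s$ in the order that minimizes $qQ$. Then
\begin{equation}
e(\psi')\le e(\psi).
\label{red}
\end{equation}

The eigenvalues on $\Pi'$ interlace $0,1,4$. Write them as $4\sin^2\alpha$ and $4\sin^2\beta$, with $|\alpha|\le\pi/6\le\beta\le5\pi/6$, and let $t$ be the weight of the first. The values of the polynomial at $x=0,4,1$ give
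\[
|C'|=2|\sin\alpha\sin\beta|,\qquad \sqrt3|A'|=2|\cos\alpha\cos\beta|,\qquad
3|B'|^2=(1-4\sin^2\alpha)(4\sin^2\beta-1).
\]
All such angles occur, and the sign of $\alpha$ can be chosen so that $|\mathbf F|=4\sqrt{ts}\,|\cos(\beta-\alpha)|$. With $\zeta=te^{2i\alpha}+se^{2i\beta}$ one has $Q=2-2\,\mathrm{Re}\,\zeta$ and $|\mathbf F|^2=4|\zeta|^2-4(t-s)^2$. Hence
\begin{align}
e(\psi')&=2q-2q\,\mathrm{Re}\,\zeta+b|\zeta|^2-\tfrac14d\,|\mathbf F|^2 \label{e1}\\
&=2q-2q\,\mathrm{Re}\,\zeta+4a|\zeta|^2+d\,(t-s)^2 .\label{e2}
\end{align}

\emph{The case $d\le0$.} The last term of Eq.~(\ref{e1}) is nonnegative. On the disc $|\zeta|\le1$, the other terms are minimal only at $\zeta=\mathrm{sgn}\,q$ if $|q|\ge b$, and only at $\zeta=q/b$ otherwise. The states UN, BN and CY attain these bounds.

In the first case a minimizer has $Q=0$ or $Q=4$, and it is UN or BN. In the second case, for $d<0$, it also has $\mathbf F=0$. Then $\zeta=(t-s)e^{2i\alpha}$, so $\alpha=0$, $\beta=\pi/2$ and $t-s=q/b$. Since $t\ne s$, equality in Eq.~(\ref{red}) forces $\kappa=0$ and makes $u,w$ eigenvectors with $Q=0$ and $Q=4$. This is the state CY.

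\emph{The case $d>0$.} Suppose that a minimizer has $ts>0$ and $B'\ne0$, so that $|\alpha|<\pi/6<\beta<5\pi/6$. If $t\ne s$, we can move $t$ toward $1/2$ at fixed $\zeta$ by continuously deforming the triangle with sides $t,s,|\zeta|$. This lowers Eq.~(\ref{e2}).

If $t=s$, then $\zeta=e^{i(\alpha+\beta)}\cos(\beta-\alpha)$. A common shift of $\alpha$ and $\beta$ rotates $\zeta$, so $\zeta$ must be real. Since $0<\alpha+\beta<\pi$, this means $\zeta=0$ and $e=2q$. But a spinor of the CY form with a small $t-s$ of the sign of $q$ has $e<2q$.

Consequently $B'=0$, and so $B=\kappa=0$. The plane $\Pi'$ then contains the $\mu=\pm1$ axis of $\mathcal S$. Thus $\psi'$ has the BA form, where $s$ now denotes the weight of this axis and $\alpha$ is unrestricted. Its energy is
\begin{equation}
e=b(t-s)^2+16a\,ts\cos^2(\alpha-\pi/6)+q(s+4t\sin^2\alpha).
\label{eBA}
\end{equation}
The part depending on $\alpha$ is $-2t\,\mathrm{Re}[e^{2i\alpha}(q-4as\,e^{-i\pi/3})]$. Minimizing it gives Eqs.~(\ref{BA}) and (\ref{eps}). The end point $s=0$ is UN or BN, and $\epsilon(1)=b+q>\epsilon(0)$.

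\emph{Uniqueness of the interior minimum.} We show that $\epsilon$ has at most one local minimum in $(0,1)$, and that $\epsilon''>0$ there. For $a=0$ this follows from $\epsilon''=8b$. For $a\ne0$, using $R''=12a^2q^2/R^3$, we find
\begin{align*}
\epsilon'&=-(4b-8a)(1-2s)-q+2R-2(1-s)R',\\
\epsilon'''&=72a^2q^2R^{-5}\,[\,q^2-2aq+s(16a^2-2aq)\,].
\end{align*}
The bracket is linear in $s$ and positive at $s=1$. Put $k=4a/q$. If $k\le2$, then $\epsilon'$ is strictly convex on $[0,1]$, and the claim follows.

If $k>2$, then $\epsilon'''$ changes from negative to positive at $s_*=(k-2)/[k(2k-1)]$. It is enough to exclude a minimum in $(0,s_*]$. If
\[
\epsilon''(0)=8b-16a-(8+6k)|a|\le0,
\]
then $\epsilon''<0$ on that interval. Otherwise $4b-8a>(4+3k)|a|$. On that interval we have $s<1/2$, $R\le|q|$ and $R'\ge-2|a|$, so
\[
\frac{\epsilon'}{|a|}\le\frac{12}k-3k+(6k+4)s_*=\frac{k-2}{k}\Big[\frac{6k+4}{2k-1}-3(k+2)\Big]<0 .
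\]
In neither case is there a minimum in $(0,s_*]$.

It remains to return from $\psi'$ to $\psi$. Since $\kappa=0$, the complex numbers $u_\mu$ and $w_\mu$ are collinear for $\mu=1,2$. For $a\ne0$, Eq.~(\ref{BA}) gives $\sin2\alpha\ne0$, so $AC\ne0$. Equality in Eq.~(\ref{red}) then makes $AC^*$ real, and a rotation about $Z$ carries $\Pi$ into $\Pi'$.

If $t=s$, the choice of basis in the plane affects only the overall phase and the sign of $w$. If $t\ne s$, the two eigenvalues differ, because otherwise exchanging $t$ and $s$ would give a second interior minimum. Equality then makes $u,w$ eigenvectors. The sign of $z_1$ is reversed by a rotation through $\pi$. This proves uniqueness.

\emph{The critical field and the order of the transition.} Put $\eta=\alpha$ for $q>0$ and $\eta=\pi/2-\alpha$ for $q<0$. Equation (\ref{eBA}) becomes
\[
\frac{e-\epsilon(0)}{4ts}=|q|\Big(\frac{\sin^2\eta}{s}+\frac{\sigma^2}{t}\Big)-d-4a\sin^2(\eta_0-\eta).
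\]
The infimum of the parenthesis over $s$ is $(\sigma+|\sin\eta|)^2$, reached at $s=|\sin\eta|/(\sigma+|\sin\eta|)$ when $\sin\eta\ne0$. This proves Eq.~(\ref{qc}).

If the maximum in Eq.~(\ref{qc}) is attained only at $\sin\eta=0$, then $s=0$ is the only minimizer at $|q|=q_c$. By compactness the transition is continuous. Otherwise a minimizer with $s>0$ coexists with it.

For $a\ge0$ the first alternative holds, because $d>0$ and $|\sin(\eta_0-\eta)|\le\sigma+|\sin\eta|$. For $a<0$ it suffices to consider $0\le\eta\le\eta_0$. Use the identity
\[
(\sigma+\sin\eta)^2-\sin^2(\eta_0-\eta)=2\sigma\sin\eta\,[1+\cos(\eta_0-\eta)].
\]
It shows that the value at $\eta>0$ lies below the value at $0$ exactly when
\[
d>8|a|\sigma^3\,\frac{1+\cos(\eta_0-\eta)}{2\sigma+\sin\eta}.
\]
The derivative of this fraction has the sign of $-\cos(2\eta_0-\eta)-\cos\eta_0$, which is negative for $0<\eta\le\eta_0$. Letting $\eta\to0$ gives Eq.~(\ref{cont}). When Eq.~(\ref{cont}) fails, stationarity in $\eta$ gives Eq.~(\ref{first}).

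\section{Stability of the phases and the modes of excitation}
\label{modes}

From now on the parameters lie in one of the open regions of Table~\ref{tab}, with $a\ne0$ in the BA phase. We show that the second variation of $e$ is strictly positive on the directions that preserve $F_z$ to first order, apart from the rotation about $Z$.

\emph{UN and BN.} Add $\sum_j(x_j+iy_j)u^{(j)}$ to the minimizer, where the $u^{(j)}$ are the other eigenvectors of $Q$ in the Euclidean space above. Equation (\ref{F}) gives
\begin{equation}
\delta e=\sum_j\big[k_jx_j^2+(k_j+4l_j)y_j^2\big].
\label{nem}
\end{equation}
In UN the pairs $(k_j,l_j)$ are $(q,3a-b)$ and $(4q,-b)$, each twice. In BN they are $(3|q|,a-b)$ twice and $(4|q|,-b)$ once. The fourth pair of BN consists of the rotation and a change of $F_z$, and is omitted. All coefficients are positive, because $|q|>q_c\ge\max(b,4a+d/\sigma^2)$.

\emph{CY.} Give the $\mu=\pm2$ components the weight $\sin^2\vartheta$ and an extra common phase $\varphi$. Then
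\[
e=b(\cos^22\vartheta+\sin^22\vartheta\sin^2\varphi)+4q\sin^2\vartheta .
\]
In the orthonormal coordinates $x=\delta\vartheta$ and $y=\sqrt{ts}\,\varphi$, we have $\delta e=Kx^2+Ty^2$ and $\delta Q=2gx$, where
\begin{equation}
K=16b\,ts,\qquad T=4b,\qquad g=4\sqrt{ts}.
\label{KCY}
\end{equation}
The $\mu=\pm1$ components decouple at second order and contribute
\[
4a\,ts\,|\sqrt3w_1+u_1^*|^2+q\,(t|u_1|^2-3s|w_1|^2).
\]
As a form in $(\sqrt3w_1,u_1^*)$, this has trace $8a\,ts+q^2/b>0$ and determinant $-ts\,q^2d/b>0$.

\emph{BA.} The energy and the minimizer are invariant under $\mu\to-\mu$ and under complex conjugation. The second variation therefore splits into symmetric and antisymmetric blocks, each with a real and an imaginary part. For symmetric spinors, $F=F_x$, $\Theta$ and $Q$ are represented by
\[
X=\begin{pmatrix}0&\sqrt3&0\\ \sqrt3&0&1\\0&1&0\end{pmatrix},\qquad
J=\mathrm{diag}(1,-1,1),\qquad Y=\mathrm{diag}(0,1,4).
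\]
Put $G=2aFX+qY-(2aF^2+2b\Theta^2+qQ)$. Stationarity reads $(G+2b\Theta J)z=0$. For $\delta z=x+iy$ with $x,y\perp z$, we have $\delta e=x\cdot Kx+y\cdot Ty$ and $\delta Q=2g\cdot x$, where
\begin{equation}
\begin{split}
K&=G+2b\Theta J+4a\,(Xz)(Xz)^T+4b\,(Jz)(Jz)^T,\\
T&=G-2b\Theta J+4b\,(Jz)(Jz)^T,\qquad g=Yz .
\end{split}
\label{KBA}
\end{equation}
All three are projected onto the plane $z^\perp$. We have $K>0$, because the minimum over $\alpha$ is nondegenerate and $\epsilon''>0$.

We know that $T\ge0$, so it suffices to compute its determinant. Equation (\ref{BA}) gives $z_0z_2=-\sqrt3a\,ts/R\ne0$. Put $h=2aF$ and $y_j=z_j\varphi_j$. Then $y\cdot Ty=\sum_{i<j}\tau_{ij}(\varphi_i-\varphi_j)^2$, with
\[
\tau_{01}=4bz_0^2z_1^2-\sqrt3hz_0z_1,\qquad
\tau_{12}=4bz_1^2z_2^2-hz_1z_2,\qquad \tau_{02}=-4bz_0^2z_2^2 .
\]
The three stationarity equations imply
\[
4q=hz_1\Big(\frac{\sqrt3}{z_0}-\frac1{z_2}\Big),\qquad
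4b\,\Theta z_0z_1z_2=h\Big[z_0z_2(\sqrt3z_0+z_2)-\frac{z_1^2}4(z_0+3\sqrt3z_2)\Big].
\]
The first relation shows that $F\ne0$. The second, with $F=2z_1(\sqrt3z_0+z_2)$, gives
\begin{equation}
\det T=\frac{\tau_{01}\tau_{12}+\tau_{02}(\tau_{01}+\tau_{12})}{(z_0z_1z_2)^2}
=-\frac{\sqrt3\,a\,d\,F^2}{z_0z_2}=\frac{d\,RF^2}{ts}>0 .
\end{equation}

Two antisymmetric directions remain. The imaginary one is obtained by multiplying $\psi_{\pm2}$ by $e^{\pm i\varphi}$. This raises $e$ by $24a^2ts^2(1-\cos\varphi)/R$.

The real one is $\psi_{\pm1}\propto z_1\pm2\delta z_2$, $\psi_{\pm2}\propto z_2\mp\delta z_1$, with a small real number $\delta$. It keeps $F_z=0$ and makes $D_1$ linear in $\delta$, so $\kappa\ge\mathrm{const}\,\delta^2$. Since $K,T>0$ and $B'$ vanishes at the minimizers, Eq.~(\ref{red}) gives
\[
e(\psi)-e_0\ge e(\psi')-e_0\ge\mathrm{const}\,|B'|^2\ge\mathrm{const}\,\kappa ,
\]
with positive constants. This completes the proof of positivity.

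To first order in the fluctuations, $Q$ couples to one mode in the CY phase, of frequency $\sqrt{KT}=4\sqrt{b^2-q^2}$. In the BA phase it couples only to the two symmetric modes, whose squared frequencies $\omega_1^2,\omega_2^2$ are the eigenvalues of $KT$. In the nematic phases it has no first-order coupling and creates pairs of quanta.

\section{The fidelity susceptibility of the ground state}

The second result concerns the many-body problem. \emph{Let $N\to\infty$ through even values, with $\theta$ and $q=q'/N$ fixed as in Sec.~\ref{modes}. Then the $M=0$ ground state is nondegenerate for large $N$, the populations $\langle N_\mu\rangle/N$ tend to the $|\psi_\mu|^2$ of Table~\ref{tab}, and}
\begin{align}
\text{CY:}\quad N\chi&\to\frac1{4b\sqrt{b^2-q^2}},\label{cCY}\\
\text{BA:}\quad N\chi&\to\frac{g\cdot K^{-1}g+\omega_1\omega_2\;g\cdot K^{-1}T^{-1}K^{-1}g}{\omega_1+\omega_2},\label{cBA}\\
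\text{UN:}\quad N^2\chi&\to\frac{(b-3a)^2}{q^2(q-4b+12a)^2}+\frac{b^2}{16q^2(q-b)^2},\label{cUN}\\
\text{BN:}\quad N^2\chi&\to\frac{(b-a)^2}{q^2(3|q|-4b+4a)^2}+\frac{b^2}{32q^2(|q|-b)^2}.\label{cBN}
\end{align}
The derivation is a harmonic approximation of the kind justified in Ref.~\cite{LNSS} for an isolated minimizer. Here $M$ is fixed and the minimizers may form a circle, so a direct argument is given.

\emph{Localization.} Let $\mathcal O$ be the set of minimizers. The reflection $\mu\to-\mu$ fixes one of them and reverses $F_z$, so they are stationary even without the constraint. By Sec.~\ref{modes} and compactness, there are $\Lambda,c>0$ such that, for all $\psi$,
\[
e+\Lambda F_z^2\ge e_0+c\,\mathrm{dist}(\psi,\mathcal O)^2 .
\]

We use the quantitative de Finetti theorem \cite{CKMR,LNR}. For any state $\Phi$ of $N$ bosons in five modes, let $\nu$ be its Husimi probability measure. For fixed $k$, the $k$-body density matrix of $\Phi$ differs from $\int|\psi^{\otimes k}\rangle\langle\psi^{\otimes k}|\,d\nu$ by $O(1/N)$ in trace norm, uniformly in $\Phi$. Hence any fixed number-conserving polynomial in $\hat c_\mu/\sqrt N$ and $\hat c_\mu^\dagger/\sqrt N$ has an expectation equal to its classical $\nu$-average, up to $O(1/N)$. For $M=0$ this gives
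\begin{equation}
\langle H\rangle-Ne_0\ge cN\int\mathrm{dist}(\psi,\mathcal O)^2\,d\nu-\mathrm{const}.
\label{loc}
\end{equation}

Let $I$ be the set of components that are nonzero in the minimizer. Put $\mathcal N=\sum_{\mu\notin I}N_\mu$ and $n_\mu=(N_\mu-N|\psi_\mu|^2)/\sqrt N$. Absorb the phases of the $\psi_\mu$, $\mu\in I$, into the Fock states. Let $S_\ell$ shift the occupations by a fixed integer vector $\ell$, supported in $I$, that conserves $N$ and $M$. If $\langle H\rangle\le Ne_0+O(1)$, then
\begin{equation}
\langle\mathcal N\rangle=O(1),\qquad\langle n_\mu^2\rangle=O(1),\qquad\|(S_\ell-1)\Phi\|=O(N^{-1/2}).
\label{bounds}
\end{equation}
The first two bounds hold because the classical values of $\mathcal N/N$ and $n_\mu^2/N$ vanish quadratically on $\mathcal O$.

For the third, take the monomial in $\hat c/\sqrt N$ and $\hat c^\dagger/\sqrt N$ that performs the shift. Its classical value on $\mathcal O$ is a constant $\lambda>0$. By Eq.~(\ref{loc}), the monomial minus $\lambda$ has norm $O(N^{-1/2})$ on $\Phi$. The monomial is also $S_\ell$ times a function of the occupations, and this function differs from $\lambda$ by $O((1+|n|)/\sqrt N)$. The third bound follows.

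\emph{Convergence of the low spectrum.} There are $3$, $1$, $0$ and $0$ independent variables $n_\mu$, $\mu\in I$, in the phases BA, CY, UN and BN. Regard the amplitudes of $\Phi$ as step functions of these variables, with values in the Fock space of the components outside $I$. Only occupations compatible with $N$ and $M=0$ are kept. For even $N$ this restriction does not depend on $N$. By the Riesz-Kolmogorov criterion, any sequence obeying Eq.~(\ref{bounds}) has a subsequence that converges in norm.

Take a test function that is a Schwartz function of these variables and has finitely many quanta outside $I$, and sample it on the lattice. Each term of $H$ is a shift times a function of the occupations, and its action can be Taylor expanded in $N^{-1/2}$. The term of order $N$ is $Ne_0$, and the term of order $\sqrt N$ vanishes by stationarity. The term of order one is, up to a constant, the quantization $H_2$ of the second variation in Sec.~\ref{modes}. The remainder tends to zero in norm.

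The operator $H_2$ is a sum of oscillators with positive frequencies, and the test functions form a core for it. Its Gaussian ground state contains the components outside $I$ only in pairs $(\mu,-\mu)$, so it obeys the restriction above.

By the min-max principle, $\limsup(E_k-Ne_0)$ does not exceed the $k$th eigenvalue of $H_2$. Conversely, the eigenstates $\Psi_k$ converge along subsequences. Testing the eigenvalue equation shows that their limits are orthonormal eigenstates of $H_2$. Thus each low eigenvalue and the corresponding spectral subspace converge. In particular, the ground state is nondegenerate and the gap stays positive. The populations follow from Eq.~(\ref{bounds}).

\emph{CY and BA.} By Eq.~(\ref{bounds}), the vector $N^{-1/2}(\hat Q-NQ)\Psi_0$ is bounded. It converges weakly to the ground state of $H_2$ multiplied by $\sqrt2\,g\cdot\xi$, where $x+iy=(\xi+i\pi)/\sqrt{2N}$ defines canonical variables. The terms of Eq.~(\ref{chi}) with $E_k-E_0>L$ contribute $O(L^{-2})$ to $N\chi$, uniformly in $N$. The finitely many other terms converge. Therefore $N\chi$ tends to the susceptibility of
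\[
\tfrac12(\xi\cdot K\xi+\pi\cdot T\pi)
\]
under the perturbation $\sqrt2\,g\cdot\xi$.

The ground state of this operator is $\exp(-\xi\cdot W\xi/2)$, where $WTW=K$ and $W>0$. The perturbation displaces it by $-\sqrt2K^{-1}g$ per unit strength. Thus $N\chi\to g\cdot K^{-1}WK^{-1}g$. For one mode, $W=\sqrt{K/T}$, and Eq.~(\ref{KCY}) gives Eq.~(\ref{cCY}). For two modes, the Cayley-Hamilton theorem gives $W=(K+\omega_1\omega_2T^{-1})/(\omega_1+\omega_2)$, which proves Eq.~(\ref{cBA}).

\emph{UN and BN.} Here $\hat Q-NQ$ is a linear combination of the $N_\mu$ with $\mu\notin I$, so a bound on $\langle\mathcal N^2\rangle$ is needed. Equation (\ref{loc}) implies $H-E_0\ge c'\mathcal N-\mathrm{const}$ with $c'>0$. Apply this to $r\Psi_0$, where $r=\sqrt{\mathcal N+1}$.

Conservation of $M$ forces every term of $H$ that changes $\mathcal N$ to contain at least two operators outside $I$. Its matrix elements are therefore $O(\mathcal N+1)$, and
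\[
\langle r(H-E_0)r\rangle=\tfrac12\langle[r,[H,r]]\rangle\le\mathrm{const}\,\langle\mathcal N+1\rangle .
\]
Hence $\langle\mathcal N^2\rangle=O(1)$. The preceding argument now shows that $N^2\chi$ tends to the susceptibility of $H_2$ with respect to $q$.

Each oscillator of Eq.~(\ref{nem}) has $W_j^2=k_j/(k_j+4l_j)$. Its contribution is
\[
\tfrac18(\partial_q\ln W_j)^2=\frac{l_j^2}{2q^2(k_j+4l_j)^2}.
\]
Summing over $j$ gives Eqs.~(\ref{cUN}) and (\ref{cBN}).

As a check, let $q\to0$ in the ferromagnetic region. Then $g$ has length $\sqrt{3/2}$ and is an eigenvector of both $K$ and $T$ with eigenvalue $8|a|$. A single mode survives, and Eq.~(\ref{cBA}) becomes $3/(128a^2)$. For $N=30$ and $\theta=\pi/2$ this gives $\chi\approx0.153$. Table I of Ref.~\cite{HB} gives $(6.68/17)^2=0.154$.

\section{The case with unconstrained magnetization}

Let $q>0$, and drop the condition $F_z=0$, with no linear Zeeman term. This is the problem treated numerically in Ref.~\cite{UKU}. \emph{The minimum of $e$ is still $e_0$, except when $b>4a>0$ and $q<2a$. In that region it is $2q-q^2/4a$}, and it is attained by
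\[
\psi_1=\sqrt{(2+m)/3},\qquad\psi_{-2}=\sqrt{(1-m)/3},\qquad m=F_z=q/2a .
\]

To prove this, write the roots of Eq.~(\ref{p}) as $4\sin^2\alpha$ and $4\sin^2\beta$, with $0\le\alpha\le\beta\le\pi/2$. Interlacing gives $\beta\ge\pi/6$. By Eq.~(\ref{F}), $|\mathbf F|/2\sqrt{ts}$ is the length of the sum of the two vectors
\[
(\sqrt3A,\tfrac32D_1)\quad\text{and}\quad(C,2D_2-\tfrac12D_1).
\]
The values $p(4)$ and $p(0)$ show that their lengths are $2\cos\alpha\cos\beta$ and $2\sin\alpha\sin\beta$. Thus
\[
|\cos(\alpha+\beta)|\le\frac{|\mathbf F|}{4\sqrt{ts}}\le\cos(\beta-\alpha).
\]

If $\alpha\le\pi/6$, both extremes are realized by symmetric spinors, so $e\ge e_0$. If $\alpha>\pi/6$ and $a\le0$, the symmetric spinor with the same $t$ and $\alpha=\beta=\pi/6$ has lower energy.

For $a>0$, the lower bound on $|\mathbf F|$ shows that $e$ is at least Eq.~(\ref{e1}), or equivalently Eq.~(\ref{e2}), with $\alpha$ replaced by $-\alpha$ and $t\ge s$. For $d\le0$ this again gives $e\ge e_0$. For $d>0$ it gives
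\[
e\ge2q-2q\,\mathrm{Re}\,\zeta+4a|\zeta|^2\ge2q-q^2/4a ,
\]
which settles the range $q<2a$. Finally, if $q\ge2a$ and $\alpha>\pi/6$, then $\mathrm{Re}\,\zeta<1/2$ and $e\ge q+a$. This is the value of Eq.~(\ref{eBA}) at $s=1/2$, $\alpha=-\pi/6$, so $e\ge e_0$.

\section{Final remarks}

The response of unmagnetized spin-2 condensates has been determined for a quadratic Zeeman term of arbitrary strength. The main points are the following.

(i) The four states of Table~\ref{tab} are the global minima. The BA state and its boundaries are given by Eqs.~(\ref{qc})--(\ref{first}). The zero-field cyclic region is divided at $\theta=325.01^\circ$ into a part that evolves into CY and a part that evolves into BA.

(ii) Abrupt changes of the populations do occur at $M=0$ in the large-$N$ limit. They require $q'$ of order $N$ and, for $q>0$, an angle $95.47^\circ<\theta<145.01^\circ$. The ferromagnetic example $\theta=90^\circ$ of Ref.~\cite{HB} lies just outside this range.

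(iii) At leading order in $N$, a single mode carries the response throughout the CY phase. In the BA phase it is carried by the two symmetric modes.

(iv) At zero field the polar phase is the most sensitive. At fixed $q\neq0$ it becomes the least sensitive, with $\chi\sim N^{-2}$ as against $N^{-1}$ in the CY and BA phases. The nematic coefficients diverge as $(|q|-q_c)^{-2}$ at a continuous transition and stay finite at a first-order one.

(v) The mean-field results are exact, whereas Eqs.~(\ref{cCY})--(\ref{cBN}) are limits at fixed $q'/N$. They do not describe the crossover at $q'=O(1)$ or the finite-size peaks on the transition lines. These questions, and the phase diagram at a fixed nonzero $M/N$, are not settled here.

\end{document}
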